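# A short proof of sparse recovery for Jacobi transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilbert, Gu, Ré, Rudra and Wootters gave a sublinear-time sparse recovery algorithm for Jacobi polynomial transforms, assuming a well-separated support and noise below the smallest nonzero coefficient. We give a short, elementary proof of their theorem that needs neither assumption. Outside a small fixed set of indices, a large Jacobi coefficient forces a large Fourier coefficient, and large Fourier coefficients can be found by a tree search. We prove both facts from scratch, using only closed-form identities for Jacobi polynomials and basic probability.

## 1. Introduction

### The problem

Fix $\alpha,\beta>-1$. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $\alpha,\beta$. We write $\|\cdot\|$ for the Euclidean norm and take logarithms to base 2.

Let $p_0,p_1,\dots$ be the orthonormal polynomials for the weight $(1-x)^\alpha(1+x)^\beta$ on $[-1,1]$, with positive leading coefficients. For $N\ge2$, write the zeros of $p_N$ as $\cos\theta_\ell$, where $0<\theta_0<\dots<\theta_{N-1}<\pi$. The *Jacobi transform* is the $N\times N$ matrix $F$ with rows $f_\ell$ given by

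$$
f_\ell(j)=\frac{p_j(\cos\theta_\ell)}{\big(\sum_{r<N}p_r(\cos\theta_\ell)^2\big)^{1/2}},\qquad 0\le j<N. \tag{1}
$$

By Gauss quadrature, $F$ is orthogonal. Given query access to $v\in\mathbb R^N$, we want a sparse approximation to $Fv$.

As in [1], arithmetic and elementary functions have unit cost, rounding errors are not tracked, and one input-independent preprocessing step of time $\mathrm{poly}(N)$ is allowed. Ours stores $F$, the sorted angles $\theta_\ell$, and the partial sums $\sum_{r\le j}f_\ell(r)^2$. Sparse vectors are stored as lists of their nonzero entries.

### Previous results

The whole vector $Fv$ can be computed in time $O(N\log^2N)$ [2]. Chebyshev and Legendre expansions have sublinear-time algorithms based on the sparse FFT [3], and Prony's method handles exactly sparse inputs [4]. For general Jacobi transforms with noise, the best result I know is the main theorem of [1]. I know of no other proof of it.

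> **Theorem A** ([1, Theorem 3.1 and Corollary 6.2]). There is a constant $C_0$ such that the following holds for small $\delta$ and $\gamma\gtrsim1/N$. Suppose $Fv=X+W$, where $X$ has $k$ nonzero entries, any two more than $3\gamma N/(2\pi)$ positions apart, and
> $$\|W\|\le \frac{\delta}{2C_0}\min_{X_\ell\ne0}|X_\ell|.$$
> Then one can find $z$ with $\|X-z\|\le O(\delta)\|X\|$, with probability at least $1-\mu$. The number of queries and the running time are at most
> $$\mathrm{poly}\Big(\frac{k\log(1/\mu)}{\gamma\delta}\Big)\cdot\log N\log\log N.$$

For random supports, the running time in [1] depends on $k$ as $k^8$.

### What is new

Let $\mathrm{err}_k(V)$ be the Euclidean distance from $V$ to the set of $k$-sparse vectors.

> **Theorem 1.** Let $1\le k\le N$, $0<\varepsilon\le1$ and $0<\delta,\mu\le\frac12$. There is an algorithm that, for every $v\in\mathbb R^N$, outputs a $k$-sparse $z$ such that, with probability at least $1-\mu$,
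> $$\|Fv-z\|\le(1+\varepsilon)\,\mathrm{err}_k(Fv)+\delta\|v\|.$$
> It makes $O(K^3\Lambda)$ queries and takes time $O(K^{9/2}\Lambda)$, where
> $$K=k/\varepsilon^2,\qquad R=\lceil\log(1/\delta)\rceil,\qquad \Lambda=R\,\log N\,\log\frac{KR\log N}{\mu}.$$

**Theorem 1 implies Theorem A.** Take $\varepsilon=1$. If $Fv=X+W$ with $X$ $k$-sparse, then $\mathrm{err}_k(Fv)\le\|W\|$ and $\|v\|\le\|X\|+\|W\|$. Hence

$$\|X-z\|\le4\|W\|+\delta\|X\|.$$

Under the noise hypothesis of Theorem A this is $O(\delta)\|X\|$. The cost is within the bound of Theorem A, including the factor $\log N\log\log N$.

Theorem 1 allows arbitrary supports and arbitrary noise, which answers the first two open questions in [1, §3.1]. It also reduces the dependence on $1/\delta$ from polynomial to essentially logarithmic.

The proof in [1] reduces $k$-sparse recovery to one-sparse recovery by polynomial filters, peeling and verification. It then solves the one-sparse problem by a noisy arccosine search. It uses Jackson's theorem, the restricted isometry theorem, cosine and Bessel asymptotics, asymptotics of zeros, and a Diophantine lemma. We need none of these. In particular, we bypass the general reduction [1, Theorem 4.1] and do not reprove it.

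Appendix B of [1] explains that the uneven spacing of the $\theta_\ell$ obstructs a direct reduction to the sparse FFT. We avoid this obstacle by transferring only the *largeness of a single coefficient* to the Fourier side. That requires no regular spacing.

### Credit for the ingredients

Decoding through large Fourier coefficients is the strategy of Akavia, Goldwasser and Safra [5]. Finding candidates with a Fourier algorithm and then estimating them appears in [3] for Legendre expansions. Approximating rows by cosines, and checking boundary indices directly, both appear in the one-sparse algorithm of [1].

Lemma 2(b) is a mean-square form of Darboux's classical formula, proved with discrete Prüfer variables (see [6]). Lemma 3 is a variant of the Goldreich–Levin and Kushilevitz–Mansour search [7, 8], in Mansour's form for cyclic groups [9]. Changing the modulus to a power of two is discussed in [10]. The inner-product estimator in Section 4 is standard (see [11]), and Section 5 is iterative hard thresholding [12].

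## 2. Almost all rows are almost sinusoids

We use three textbook identities, which follow from [13, (4.1.1), (4.2.1), (4.3.3), (4.5.1)].

**The recurrence.** For $j\ge1$ we have $xp_j=a_{j+1}p_{j+1}+b_jp_j+a_jp_{j-1}$, with $a_j>0$. For $j\ge2$ and $n=2j+\alpha+\beta$,

$$
4a_j^2=\frac{(n^2-(\alpha+\beta)^2)(n^2-(\alpha-\beta)^2)}{n^2(n^2-1)},\qquad b_j=\frac{\beta^2-\alpha^2}{n(n+2)}.
$$

Consequently, for $j\ge1$,

$$a_j\asymp1,\qquad a_j=\tfrac12+O(j^{-2}),\qquad b_j=O(j^{-2}). \tag{2}$$

**The value at 1.** For $j\ge1$,

$$
p_j(1)^2=\frac{(2j+\alpha+\beta+1)\,\Gamma(j+\alpha+1)\,\Gamma(j+\alpha+\beta+1)}{2^{\alpha+\beta+1}\,\Gamma(\alpha+1)^2\,\Gamma(j+1)\,\Gamma(j+\beta+1)}.
$$

By Stirling's formula, for all $j\ge0$,

$$p_j(1)^2\asymp(j+1)^{2\alpha+1}. \tag{3}$$

**The derivative at 1.** The polynomial $p_j$ satisfies

$$(1-x^2)p_j''+\big(\beta-\alpha-(\alpha+\beta+2)x\big)p_j'+j(j+\alpha+\beta+1)p_j=0.$$

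Setting $x=1$ gives

$$
\sum_{\lambda:\,p_j(\lambda)=0}\frac1{1-\lambda}=\frac{p_j'(1)}{p_j(1)}=\frac{j(j+\alpha+\beta+1)}{2(\alpha+1)}\lesssim j^2. \tag{4}
$$

The substitution $x\mapsto-x$ exchanges $\alpha$ and $\beta$, so (3) and (4) have mirror images at $-1$.

> **Lemma 2.** There is a constant $C=C(\alpha,\beta)\ge1$ with the following properties.
>
> (a) $\sum_\ell 1/\sin^2\theta_\ell\le CN^2$.
>
> (b) If $N\sin\theta_\ell\ge C$, then there is $c\in\mathbb C$ with $|c|\le2/\sqrt N$ and
> $$\sum_{j<N}\big(f_\ell(j)-\operatorname{Im}(ce^{ij\theta_\ell})\big)^2\le\frac{C}{N\sin\theta_\ell}.$$

*Proof.* For (a), add (4) to its mirror image with $j=N$, and use $\frac1{1-\lambda}+\frac1{1+\lambda}=\frac2{1-\lambda^2}$.

For (b), write $\theta=\theta_\ell$, $x=\cos\theta$ and $s=\sin\theta$. Define $f(j)=f_\ell(j)$ by (1) for all $j\ge0$. We split the sum at $m=\lfloor\kappa/s\rfloor$, where $\kappa=\kappa(\alpha,\beta)\in(0,1]$ is chosen below. Since $Ns\ge1$, we have $m\le N$. Also $\kappa/s<m+1\le2/s$.

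*The range $j\ge m$.* Define

$$c_j=e^{-ij\theta}\,\frac{f(j+1)-e^{-i\theta}f(j)}{s}.$$

Direct calculation gives

$$f(j)=\operatorname{Im}(c_je^{ij\theta}),\qquad f(j+1)=\operatorname{Im}(c_je^{i(j+1)\theta}), \tag{5}$$

and, for $j\ge1$,

$$c_j-c_{j-1}=e^{-ij\theta}\,\frac{f(j+1)-2xf(j)+f(j-1)}{s}.$$

Eliminate $f(j-1)$ using the recurrence. The last numerator becomes

$$\Big(1-\frac{a_{j+1}}{a_j}\Big)f(j+1)+\Big(\frac{x-b_j}{a_j}-2x\Big)f(j),$$

which is $O(|c_j|/j^2)$ by (2) and (5). Thus $c_{j-1}=(1+\nu_j)c_j$ with $|\nu_j|\lesssim1/(j^2s)$.

Put $c=c_N$ and $g(j)=\operatorname{Im}(ce^{ij\theta})$. For $m\le j\le N$ we have

$$\sum_{r=j+1}^N|\nu_r|\lesssim\frac1{(j+1)s}\le\frac1\kappa,$$

and therefore

$$|f(j)-g(j)|\le|c_j-c|\le|c|\Big(\exp\Big(\sum_{r=j+1}^N|\nu_r|\Big)-1\Big)\lesssim\frac{|c|}{(j+1)s}.$$

It follows that

$$|f(m)|\lesssim|c|\qquad\text{and}\qquad\sum_{m\le j<N}(f(j)-g(j))^2\lesssim\frac{|c|^2}{(m+1)s^2}\lesssim\frac{|c|^2}s. \tag{6}$$

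*The range $j\le m$.* Suppose $x\ge0$, so that $1-x\le s^2$. (If $x<0$, use the endpoint $-1$ and the exponent $\beta$ instead.) Factoring $p_j$ gives

$$\frac{p_j(x)}{p_j(1)}=\prod_{\lambda:\,p_j(\lambda)=0}\Big(1-\frac{1-x}{1-\lambda}\Big).$$

By (4), the positive numbers $\frac{1-x}{1-\lambda}$ have sum $O(s^2m^2)=O(\kappa^2)$, with a constant independent of $\kappa$. Choose $\kappa$ so that this sum is at most $\frac12$. The product then lies in $[\frac12,1]$ for every $j\le m$. By (3), the inequality $2\alpha+1>-1$, and (6),

$$\sum_{j<m}f(j)^2\lesssim f(m)^2\sum_{j<m}\Big(\frac{j+1}{m+1}\Big)^{2\alpha+1}\lesssim(m+1)f(m)^2\lesssim\frac{|c|^2}s.$$

Also $\sum_{j<m}g(j)^2\le m|c|^2\le|c|^2/s$. Viewing $f$ and $g$ as vectors in $\mathbb R^N$ and adding the two ranges, we obtain

$$\|f-g\|^2\lesssim|c|^2/s. \tag{7}$$

*The size of $c$.* We have $2g(j)^2=|c|^2-\operatorname{Re}(c^2e^{2ij\theta})$ and $|\sum_{j<N}e^{2ij\theta}|\le1/s$. So $\|g\|^2\ge|c|^2(N-1/s)/2$. By (7),

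$$1=\|f\|\ge|c|\sqrt N\left(\sqrt{\frac12-\frac1{2Ns}}-O\Big(\frac1{\sqrt{Ns}}\Big)\right)\ge\frac{|c|\sqrt N}2$$

once $Ns$ exceeds a suitable constant. Thus $|c|\le2/\sqrt N$, and (7) gives (b). ∎

## 3. Finding large Fourier coefficients

We use the usual *median trick*. If a real estimate has a given accuracy with probability at least $3/4$, then the median of $O(\log(1/\rho))$ independent copies has that accuracy with probability at least $1-\rho$.

Let $M=2^d$ with $d\ge1$, and let $\omega=e^{2\pi i/M}$. For $u:\mathbb Z_M\to\mathbb C$, put

$$\hat u(\xi)=\mathbb E_t\,u(t)\omega^{-\xi t},\qquad\|u\|_*^2=\mathbb E_t|u(t)|^2=\sum_\xi|\hat u(\xi)|^2,$$

where $t$ is uniform in $\mathbb Z_M$.

The classical search scores a set of frequencies by the squared $L^2$ norm of the corresponding part of $u$. We use the $L^1$ norm instead, because it can be estimated without any bound on $\max|u|$.

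> **Lemma 3.** Given $0<\sigma,\mu\le\frac12$ and query access to $u$, one can output at most $L=\lceil9/\sigma^2\rceil$ frequencies that, with probability at least $1-\mu$, include every $\xi$ with $|\hat u(\xi)|>\sigma\|u\|_*$. This takes $O(\sigma^{-4}d\log\frac d{\sigma\mu})$ queries and time $O(\sigma^{-6}d\log\frac d{\sigma\mu})$.

*Proof.* The case $u=0$ is trivial. The output of the algorithm below is unchanged when $u$ is rescaled, so in the analysis we assume $\|u\|_*=1$.

*Scores.* For $q$ dividing $M$, let $H\le\mathbb Z_M$ be the subgroup of order $q$. For a residue class $r$ modulo $q$, define

$$u_r(t)=\mathbb E_{h\in H}\,u(t+h)\omega^{-rh}=\sum_{\xi\equiv r\ (\mathrm{mod}\ q)}\hat u(\xi)\omega^{\xi t},\qquad A_r=\mathbb E_t|u_r(t)|.$$

The triangle inequality, Cauchy–Schwarz and Parseval give

$$A_r\ge|\hat u(\xi)|\ \text{ whenever }\xi\equiv r\ (\mathrm{mod}\ q),\qquad\sum_rA_r^2\le\sum_r\|u_r\|_*^2=1. \tag{8}$$

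*Estimating a score.* Let $B=\lceil(24/\sigma)^2\rceil$. Draw $t_1,\dots,t_B\in\mathbb Z_M$ and $h_1,\dots,h_B\in H$ independently and uniformly, and set

$$\tilde A_r=\frac1B\sum_{a=1}^B\Big|\frac1B\sum_{b=1}^Bu(t_a+h_b)\omega^{-rh_b}\Big|.$$

Given $t_a$, the inner average has mean $u_r(t_a)$ and variance at most $\mathbb E_h|u(t_a+h)|^2/B$. Averaging over $t_a$, its expected distance from $u_r(t_a)$ is therefore at most $B^{-1/2}$. Moreover, $\frac1B\sum_a|u_r(t_a)|$ has mean $A_r$ and variance at most $1/B$. Hence

$$\mathbb E|\tilde A_r-A_r|\le2B^{-1/2}\le\sigma/12.$$

By Markov's inequality, the error is at most $\sigma/3$ with probability at least $3/4$. The median trick lowers the failure probability to $\mu/(2Ld)$.

*The search.* Start with the single class modulo 1. For $q=2,4,\dots,M$:

1. Split each retained class modulo $q/2$ into two classes modulo $q$.
2. Estimate their scores, using fresh samples shared by all these classes.
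3. Retain the $L$ classes with the highest estimates, or all of them if there are fewer.

Output the classes retained at $q=M$, which are single frequencies.

At most $2Ld$ scores are estimated. So with probability at least $1-\mu$, every error is at most $\sigma/3$. Assume this, and let $|\hat u(\xi)|>\sigma$.

Whenever the class of $\xi$ is examined, its estimate exceeds $2\sigma/3$, by (8). Any class with such an estimate has score above $\sigma/3$, and by (8) there are at most $L$ such classes. So the class of $\xi$ is retained at every level.

Each of the $d$ levels makes $O(B^2\log\frac d{\sigma\mu})$ queries, and each query is used for at most $2L$ classes. This gives the stated costs. ∎

## 4. Finding large Jacobi coefficients

> **Proposition 4.** Given $0<\tau,\mu\le\frac12$ and query access to $v\in\mathbb R^N$, one can output $y$ with $O(\tau^{-4})$ nonzero entries such that, with probability at least $1-\mu$,
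> $$\|Fv-y\|_\infty\le\tau\|v\|.$$
> This takes $O(\tau^{-6}\Lambda_0)$ queries and time $O(\tau^{-9}\Lambda_0)$, where $\Lambda_0=\log N\log\frac{\log N}{\tau\mu}$.

*Proof.* If $\tau<1/N$, read all of $v$ and compute $Fv$ in time $O(N^2)=O(\tau^{-2})$.

Otherwise let $M$ be the power of two with $32N/\tau\le M<64N/\tau$. Then $\log M=O(\log N)$. Let $\xi_\ell\in[0,M/2]$ be $M\theta_\ell/(2\pi)$ rounded to the nearest integer. Call $\ell$ *exceptional* if $N\sin\theta_\ell<16C/\tau^2$, and *regular* otherwise.

**The algorithm.**

1. Pad $v$ with zeros to obtain $u:\mathbb Z_M\to\mathbb R$. Apply Lemma 3 with $\sigma=\tau^{3/2}/32$ and failure probability $\mu/2$.
2. Let $\mathcal C$ consist of all exceptional $\ell$, together with all regular $\ell$ whose $\xi_\ell$ was output in step 1.
3. For each $\ell\in\mathcal C$, draw $j$ with probability $f_\ell(j)^2$, and average $v(j)/f_\ell(j)$ over $\lceil4/\tau^2\rceil$ independent draws. Let $y_\ell$ be the median of $O(\log\frac1{\tau\mu})$ such averages. Set $y_\ell=0$ for $\ell\notin\mathcal C$.

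**Regular rows are close to sinusoids on the grid.** For regular $\ell$, take $c$ from Lemma 2(b) and put $g_\ell(j)=\operatorname{Im}(c\,\omega^{\xi_\ell j})$ for $0\le j<N$. Since $|e^{ij\theta_\ell}-\omega^{\xi_\ell j}|\le\pi N/M$,

$$\|f_\ell-g_\ell\|\le\frac\tau4+|c|\sqrt N\cdot\frac{\pi N}M\le\frac\tau4+\frac{\pi\tau}{16}\le\frac\tau2. \tag{9}$$

**The set $\mathcal C$ is small.** By Lemma 2(a), at most $C(16C/\tau^2)^2=O(\tau^{-4})$ indices are exceptional.

Next fix $\xi$. Let $\Pi$ be the orthogonal projection onto the span of the real and imaginary parts of $(\omega^{\xi j})_{j<N}$. Because the $f_\ell$ form an orthonormal basis,

$$\sum_\ell\|\Pi f_\ell\|^2=\operatorname{rank}\Pi\le2.$$

By (9), each regular $\ell$ with $\xi_\ell=\xi$ contributes at least $1-\tau^2/4>2/3$. There are therefore at most two such $\ell$. Step 1 outputs $O(\tau^{-3})$ frequencies, so $|\mathcal C|=O(\tau^{-4})$.

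**The set $\mathcal C$ contains every large coefficient.** Suppose $\ell$ is regular and $|\langle v,f_\ell\rangle|>\tau\|v\|$. By (9), and since $v$ is real,

$$\frac\tau2\|v\|<|\langle v,g_\ell\rangle|\le|c|\,\Big|\sum_{j<N}v(j)\omega^{\xi_\ell j}\Big|\le\frac{2M}{\sqrt N}\,|\hat u(\xi_\ell)|.$$

As $\|v\|=\sqrt M\,\|u\|_*$, this gives

$$|\hat u(\xi_\ell)|>\frac\tau4\sqrt{\frac NM}\,\|u\|_*\ge\sigma\|u\|_*.$$

So if step 1 succeeds, then $|(Fv)_\ell|\le\tau\|v\|$ for every $\ell\notin\mathcal C$.

**The estimates are accurate.** For one draw in step 3,

$$\mathbb E\,\frac{v(j)}{f_\ell(j)}=\langle v,f_\ell\rangle=(Fv)_\ell,\qquad\mathbb E\,\frac{v(j)^2}{f_\ell(j)^2}=\sum_{j:\,f_\ell(j)\ne0}v(j)^2\le\|v\|^2.$$

By Chebyshev's inequality, each average is within $\tau\|v\|$ of $(Fv)_\ell$ with probability at least $3/4$. By the median trick and a union bound, all $y_\ell$ with $\ell\in\mathcal C$ have this accuracy with probability at least $1-\mu/2$. Together with the previous paragraph, this proves the error bound.

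**Cost.** Step 1 has the stated costs, because $\sigma^{-4}\asymp\tau^{-6}$ and $\sigma^{-6}\asymp\tau^{-9}$.

In step 2, the exceptional indices form an initial and a final segment, and $\xi_\ell$ is nondecreasing in $\ell$. Binary search in the stored angles therefore finds $\mathcal C$ in time $O(\tau^{-4}\log N)$.

Step 3 makes $O(\tau^{-6}\log\frac1{\tau\mu})$ draws. Each costs one query and $O(\log N)$ time, by binary search in the stored partial sums. ∎

## 5. Proof of Theorem 1

For a set $T$ of indices, let $Y_T$ agree with $Y$ on $T$ and vanish elsewhere. We use a standard fact: if $\|V-Y\|_\infty\le\eta$ and $T$ indexes $k$ entries of $Y$ of largest magnitude, then

$$\|V-Y_T\|\le\mathrm{err}_k(V)+3\eta\sqrt k. \tag{10}$$

To prove it, let $S$ index $k$ entries of $V$ of largest magnitude. The sets $S\setminus T$ and $T\setminus S$ have the same size, so $\|Y_{S\setminus T}\|\le\|Y_{T\setminus S}\|$. Hence

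$$\|V_{S\setminus T}\|\le\|V_{T\setminus S}\|+2\eta\sqrt k.$$

Apply the increasing 1-Lipschitz map $t\mapsto(t^2+\|V_{(S\cup T)^c}\|^2)^{1/2}$ to obtain

$$\|V_{T^c}\|\le\|V_{S^c}\|+2\eta\sqrt k=\mathrm{err}_k(V)+2\eta\sqrt k.$$

Adding $\|(V-Y)_T\|\le\eta\sqrt k$ proves (10).

Now put $V=Fv$ and $\tau=\varepsilon/(6\sqrt k)$. Start with $z=0$ and repeat the following $R$ times.

1. Apply Proposition 4 to $v-F^{\mathsf T}z$, with failure probability $\mu/R$, to obtain $y$.
2. Replace $z$ by $z+y$ truncated to its $k$ entries of largest magnitude.

With probability at least $1-\mu$, every round succeeds. In a successful round, orthogonality of $F$ gives

$$\|V-(z+y)\|_\infty\le\tau\|v-F^{\mathsf T}z\|=\tau\|V-z\|.$$

By (10), the next iterate $z'$ satisfies

$$\|V-z'\|\le\mathrm{err}_k(V)+\frac\varepsilon2\|V-z\|.$$

After $R$ rounds,

$$\|V-z\|\le\frac{\mathrm{err}_k(V)}{1-\varepsilon/2}+2^{-R}\|v\|\le(1+\varepsilon)\,\mathrm{err}_k(V)+\delta\|v\|.$$

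Since $z$ is always $k$-sparse, a query to $v-F^{\mathsf T}z$ costs one query to $v$ and $O(k)$ time. Truncation requires sorting only $O(\tau^{-4})$ numbers. Finally, $\tau^{-2}=36K$ and $k\le K$. The algorithm therefore makes $O(K^3\Lambda)$ queries and takes time $O((K^{9/2}+kK^3)\Lambda)=O(K^{9/2}\Lambda)$. ∎
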